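\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all,cmtip]{xy}

\newcommand{\K}{\mathbb K}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\OGC}{\mathsf{oGC}}
\newcommand{\Ho}{\mathcal{H}olieb}
\newcommand{\Hw}{\mathcal{H}olieb_{p,q}^{\circlearrowleft}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\grt}{\mathfrak{grt}_1}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The derivation Lie algebra of wheeled homotopy Lie bialgebras]{The homotopy type of the derivation Lie algebra of the wheeled properad of strongly homotopy Lie bialgebras}
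\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frost found two copies of the Grothendieck--Teichm\"uller Lie algebra in the degree zero cohomology of the derivation complex of the wheeled properad of strongly homotopy Lie bialgebras. We determine the whole dg Lie algebra of derivations of $\Hw$ up to quasi-isomorphism, for all $p$ and $q$. In loop numbers at least two it is the direct product of two copies of the Kontsevich dg Lie algebra $\GC_{p+q}$ and the abelian dg Lie algebra $\GC_{p+q+1}[-1]$. The splitting extends to loop number one if and only if $p+q$ is odd, and for even $p+q$ we describe the twist explicitly. The main step is to find the homotopy class of the inclusion of the oriented into the directed graph Lie algebra. It uses the recent proofs of the even and the odd Deligne--Drinfeld conjecture. We also compute the Euler characteristic of the extra summand which appears when curvature terms are allowed.
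\end{abstract}
\maketitle

\section{Introduction and outline}

\subsection{Introduction}
A Lie bialgebra in the sense of Drinfeld \cite{D} is a Lie algebra with a Lie cobracket which is a $1$-cocycle for the adjoint action. Strongly homotopy Lie bialgebras with cobracket of degree $1-p$ and bracket of degree $1-q$ are the representations of a dg free properad $\Ho_{p,q}$. In finite dimensions one can also take traces, and the relevant object becomes the wheeled closure $\Hw$. Its symmetries and deformations are governed by a dg Lie algebra of derivations $Der^+(\Hw)$, which is graded by the loop number $b$ of graphs. We determine this dg Lie algebra up to quasi-isomorphism. Throughout, $d=p+q$.

Without wheels the answer is given by the Kontsevich graph complex $\GC_d$. Let $\dGC_{d+1}$ be the dg Lie algebra of directed graphs. It has subalgebras $\dGC^s_{d+1}$, $\dGC^t_{d+1}$ and $\OGC_{d+1}$, spanned by graphs with a source, with a target, and without directed cycles respectively. Merkulov and Willwacher \cite{MW1} identified the derivations of the completed properad $\Ho_{p,q}$ with $\OGC_{d+1}$, up to one rescaling class. Willwacher \cite{W2} proved that $\OGC_{d+1}$ has the cohomology of $\GC_d$ for $b\geq2$, and \v Zivkovi\'c \cite{Z} proved the same for the sourced and targeted complexes.

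The wheeled case was taken up by Frost \cite{F}. He showed that the complex $Der^+_{b\geq2}(\Hw)$ is quasi-isomorphic to a shifted cone of the projection
\[
\dGC_{d+1}\longrightarrow \dGC_{d+1}/\dGC^s_{d+1}\oplus\dGC_{d+1}/\dGC^t_{d+1},
\]
and deduced that its degree zero cohomology for $p=q=1$ is $\grt\oplus\grt$. Together with the known degree bounds on $H(\GC_d)$, his theorem determines the cohomology as a graded vector space. These are results about complexes, and the cone carries no evident bracket. Merkulov \cite{M2} found two copies of $H(\GC_d)$ in the cohomology of the related complex $\dGC^s_{d+1}\cap\dGC^t_{d+1}$, and asked whether comparisons of this kind come from quasi-isomorphisms of dg Lie algebras. For $\OGC_{d+1}$ this was settled by Merkulov, Willwacher and Wolff \cite{MWW}. Our first theorem settles the corresponding question for the wheeled derivations. The symbol $\simeq$ stands for a zigzag of quasi-isomorphisms of dg Lie algebras preserving the loop number.

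\begin{main}\label{A}
For all $p,q\in\mathbb Z$ we have
\[
Der^+_{b\geq2}(\Hw)\ \simeq\ \GC_{d}\times\GC_{d}\times\GC_{d+1}[-1],
\]
where the last factor has zero bracket.
\end{main}

Loop number one is more delicate. Let $\GC_d^{\geq2}$ be the version of $\GC_d$ with bivalent vertices allowed. Write $L_j$ for the $j$-gon, and $\Theta_j$ for the graph with two vertices joined by $j$ edges. Define an $L_\infty$-morphism
\[
\varepsilon_d:\GC_d^{\geq2}\longrightarrow\GC_{d+1}^{\geq2}
\]
as follows. For odd $d$ it is zero. For even $d$ its only non-zero values on graphs are
\[
\varepsilon_d(\underbrace{L_1,\dots,L_1}_{2j})=\frac{\Theta_{2j+1}}{2j+1},\qquad j\geq1 .
\]

\begin{main}\label{B}
The dg Lie algebra $Der^+_{b\geq1}(\Hw)$ is quasi-isomorphic to the homotopy fibre product of
\[
\GC_d^{\geq2}\xrightarrow{\ \varepsilon_d\ }\GC_{d+1}^{\geq2}\xleftarrow{\ \varepsilon_d\ }\GC_d^{\geq2}.
\]
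We have $Der^+_{b\geq1}(\Hw)\simeq\GC_d^{\geq2}\times\GC_d^{\geq2}\times\GC_{d+1}^{\geq2}[-1]$ if and only if $d$ is odd. For even $d$ the cohomology Lie algebra is that of this product with one change: the two copies $L_1',L_1''$ of $L_1$ satisfy
\[
[L_1',L_1']=-[L_1'',L_1'']=\pm\tfrac13\Theta_3\in H(\GC_{d+1}[-1]).
\]
\end{main}

In loop number zero the cohomology is spanned by the rescaling derivation \cite{MW1,F}, whose adjoint action is proportional to the grading by $b$. The full algebra $Der^+(\Hw)$ is therefore quasi-isomorphic to the semidirect product of this line with the algebra of Theorem \ref{B}.

We first prove that $Der^+_{b\geq1}(\Hw)$ is the homotopy fibre product of two copies of $\OGC_{d+1}$ over $\dGC_{d+1}$. Both theorems then follow from a statement about graph complexes alone, in which we view $\GC^{\geq2}_{d+1}$ as a quasi-isomorphic subalgebra of $\dGC_{d+1}$.

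\begin{main}\label{C}
There is an $L_\infty$-quasi-isomorphism $\GC_d^{\geq2}\to\OGC_{d+1}$ whose composite with the inclusion $\OGC_{d+1}\subset\dGC_{d+1}$ is homotopic to $\varepsilon_d$. In particular this inclusion of dg Lie algebras is null-homotopic in loop numbers $b\geq2$.
\end{main}

Degree bounds show that the inclusion is zero on cohomology, but they do not control its higher $L_\infty$-components. We show that the relevant obstruction groups vanish. This relies on two results from 2026, available as preprints: the proof of the Deligne--Drinfeld conjecture by OpenAI \cite{O} (see also \cite{W3}), and its odd analogue due to Naef and Willwacher \cite{NW}. They enter only through Theorem \ref{low}(2).

Frost also studied the larger complex $Der(\Hw)$ in which curvature terms are allowed. He proved that its cohomology for $b\geq2$ is $H(\GC_{d+1})\oplus H(\dGC^\circlearrowleft_{d+1})$. Here $\dGC^\circlearrowleft_{k}$ is spanned by directed graphs with at least trivalent vertices, no sources and no targets. We do not determine the individual cohomology groups of this summand, but we compute its Euler characteristic. It rules out a decomposition like that of Theorem \ref{A}, see Remark \ref{nosum}.

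\begin{main}\label{Dthm}
Let $b\geq2$. Up to sign, the Euler characteristic of $\dGC_k^\circlearrowleft$ in loop number $b$ is the number of conjugacy classes of pairs in $\mathbb S_{b-1}$ which generate a transitive subgroup. For even $k$ one counts only the pairs whose centralizer consists of even permutations. In particular the cohomology in loop number $b$ has dimension at least $(1-o(1))\,(b-1)!$.
\end{main}

\subsection{Outline}
Section 2 collects the facts on graph complexes that we use. Section 3 identifies the derivation algebra with a homotopy fibre product. Theorem \ref{C} is proved in Section 4, Theorems \ref{A} and \ref{B} in Section 5, and Theorem \ref{Dthm} in Section 6.

\subsection{Notation}
The ground field $\K$ has characteristic zero, and $V[k]^i=V^{i+k}$. Graphs are connected and may have tadpoles and multiple edges. A graph with $v$ vertices and $e$ edges has loop number $b=e-v+1$. Our dg Lie algebras are products of their components of loop number $b\geq1$. Brackets add loop numbers, all morphisms (including $L_\infty$-morphisms) preserve them, and all constructions are completed with respect to them.

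A complex of series of graphs has a \emph{predual}, spanned by finite sums of graphs, whose differential we write $\partial$. A graph pairs with itself to the order of its automorphism group. The loop number and the degree of a graph determine $v$ and $e$. So the filtrations below are finite in each loop number and degree, and their spectral sequences converge.

\section{Graph complexes}

\subsection{The Kontsevich graph complex and its directed version}
Let $\dGC_k$ be the space of series of directed graphs with at least bivalent vertices. Unlike \cite{F}, we keep passing vertices and one-loop graphs. A graph has degree $e-kb$. It is oriented by an ordering, up to sign, of its edges if $k$ is even and of its vertices if $k$ is odd. The Lie bracket is the commutator of the insertion of one graph into the vertices of another. The differential is $\delta=[\bullet\!\to\!\bullet,\ \cdot\ ]$, and $\partial$ is the sum of the contractions of all edges other than tadpoles.

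The undirected analogue is $\GC_k^{\geq2}$. It embeds into $\dGC_k$ by summing over the directions of the edges. Its subalgebra $\GC_k$ is spanned by the graphs with at least trivalent vertices and no tadpoles.

\begin{theorem}[\cite{W1,DR,MWW}]\label{known}\leavevmode
\begin{enumerate}
\item The inclusion $\GC_k^{\geq2}\subset\dGC_k$ is a quasi-isomorphism, and so is $\GC_k\subset\GC_k^{\geq2}$ for $b\geq2$. For $b=1$ the cohomology has the basis $L_j$, $j\equiv 2k+1 \bmod 4$.
\item We have $\GC_d^{\geq2}\simeq\OGC_{d+1}$.
\end{enumerate}
\end{theorem}

\subsection{The lowest cohomology and Maurer--Cartan elements}\label{sec:low}
Replacing $d$ by $d+2$ only lowers degrees by $2b$. So let $d\in\{0,1\}$, and put $\fg=\GC_d^{\geq2}$. The \emph{level} of a graph in $\fg$ is $e-2b$, that is, its degree minus $(2-d)b$. Brackets add levels. Put $\tau=L_1$ if $d=0$ and $\tau=\Theta_3/6$ if $d=1$. This is a cocycle of degree $1$, loop number $d+1$ and level $-1$.

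\begin{theorem}[\cite{W1,O,NW}]\label{low}\leavevmode
\begin{enumerate}
\item The part of $H(\fg)$ of negative level is the line spanned by $\tau$.
\item The part of $H(\fg)$ of level zero is a (completed) free graded Lie algebra.
\end{enumerate}
\end{theorem}

For $d=0$ the level is the degree in $\GC_2^{\geq2}$. By \cite{W1}, $H^{<0}(\GC_2)=0$ and $H^0(\GC_2)\cong\grt$. The Lie algebra $\grt$ is free by \cite{O}, which completes the work of Brown \cite{B}. For $d=1$, part (1) is a degree bound of Willwacher, recalled in \cite[\S1]{NW}. By \cite[Theorems 1.3 and 1.4]{NW}, the level zero part is then free on one odd generator, the tetrahedron.

Consider the degree one elements
\[
m_0(t)=tL_1\in\GC_0^{\geq2},\qquad m_1(t)=\sum_{j\geq1}\frac{t^j}{(2j+1)!}\,\Theta_{2j+1}\in\GC_1^{\geq2}.
\]
The normalization of $\Theta_j$ is made explicit in Section \ref{sec:image}.

\begin{theorem}[{Khoroshkin, Willwacher, \v Zivkovi\'c \cite[\S\S3--4]{KWZ}}]\label{kwz}
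The element $m_d(t)$ satisfies the Maurer--Cartan equation, and the cohomology of $(\fg,\delta+[m_d(1),\ \cdot\ ])$ is one-dimensional.
\end{theorem}

In \cite{KWZ} all valences are allowed, and for $d=0$ tadpoles are forbidden, which removes the class $L_1$. The complete filtration by loop number shows that these conventions make no other difference.

\begin{theorem}[\cite{Sh,W2,MW2}]\label{shoikhet}
Over $\mathbb R$ there is a Maurer--Cartan element $\Upsilon$ of $\OGC_2$ which is not gauge equivalent to zero in $\OGC_2$, but is gauge equivalent to zero in $\dGC_2$.
\end{theorem}

This is the Kontsevich--Shoikhet element. It is defined by configuration space integrals, using a volume form on $S^1$ supported in a half circle. A change of the form gives a gauge transformation among directed graphs, and the rotation invariant form gives zero by Kontsevich's vanishing lemma.

\subsection{Oriented and sourced graphs}
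We shall use the following homotopy twice.

\begin{lemma}\label{sub}
Let $C$ be a complex spanned by graphs with a distinguished non-empty proper subset $S$ of vertices, whose differential contracts the edges inside $S$. Call an edge with exactly one end in $S$ a boundary edge. Suppose there is a rule for subdividing a boundary edge by a new vertex of $S$ which stays within $C$, commutes with contractions, and is undone by contracting the new edge inside $S$. Then $C$ is acyclic.
\end{lemma}

\begin{proof}
Let $h\Gamma$ be the sum of the subdivisions of the boundary edges of $\Gamma$. Orient each term so that contracting the new edge gives $+\Gamma$. Contractions of distinct edges anticommute, so $\partial h+h\partial$ multiplies $\Gamma$ by its number of boundary edges. This number is positive since $\Gamma$ is connected.
\end{proof}

The next result is due to \v Zivkovi\'c \cite{Z}. We include a proof which covers tadpoles and one-loop graphs.

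\begin{proposition}\label{ziv}
The inclusions of $\OGC_k$ into $\dGC_k^s$ and $\dGC_k^t$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
The predual of $\dGC_k^s/\OGC_k$ is spanned by graphs with a source and a directed cycle. Let $S$ be the set of vertices which can be reached from a directed cycle along a directed path. It is non-empty and contains no source.

Filter by the number of edges starting outside $S$. Contracting such an edge lowers this number. Contracting an edge inside $S$ changes neither the number nor the complement of $S$. Hence the associated graded differential contracts the edges inside $S$. Every boundary edge has the form $u\to w$ with $w\in S$, and Lemma \ref{sub} applies with the subdivision $u\to x\leftarrow w$. The targeted case follows by reversing all arrows.
\end{proof}

\section{The derivation algebra as a homotopy fibre product}

\subsection{Derivations and hairy graphs}
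Put $k=d+1$. Let $\Ho^\bullet_{p,q}$ be the dg free properad generated by (skew)symmetric corollas with $m\geq0$ outputs and $n\geq0$ inputs, $m+n\geq1$, of degree $1+p(1-m)+q(1-n)$. The differential splits a corolla into two in all ways. The corollas with $n=0$ generate a dg ideal $J^s$, and those with $m=0$ generate a dg ideal $J^t$. The quotient by both is $\Ho^+_{p,q}$. Its quotient by the $(1,1)$-corolla is $\Ho_{p,q}$.

Let $\sD$ and $\sD^+$ be the dg Lie algebras of derivations of positive loop number of the completed wheeled closures of $\Ho^\bullet_{p,q}$ and $\Ho^+_{p,q}$. We let derivations act from the right. A derivation is determined by its values on corollas. So $\sD$ consists of series of \emph{hairy graphs}, that is, directed graphs carrying unlabelled in-hairs and out-hairs, at least one in total. Their degrees and orientations follow the rules of $\dGC_k$, and hairs contribute to neither \cite[\S4]{F}.

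In a hairy graph, hairs count towards the valence of a vertex and towards its being a source or a target. A \emph{leaf} is a vertex which is univalent once its hairs are ignored. The bracket of $\sD$ is the commutator of the insertion of a hairy graph into a vertex, the hairs being matched with the half-edges at that vertex.

Following Andersson and Merkulov \cite{AM}, define
\[
F:\dGC_k\longrightarrow\sD
\]
by summing over all ways of attaching $m_x$ out-hairs and $n_x$ in-hairs to the vertices $x$, not all zero, with coefficient $\prod_x1/(m_x!\,n_x!)$. The same formula makes sense for graphs with univalent vertices, and its transpose forgets the hairs. The transpose of either insertion is a sum over contractions of connected subgraphs, so $F$ commutes with insertions. The differential of $\sD$ is $[F(\bullet\!\to\!\bullet),\ \cdot\ ]$. Hence $F$ is a morphism of dg Lie algebras. On the predual of $\sD$ we have
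\begin{equation}\label{diff}
\partial\Gamma=\sum_{\text{edges }a}\Gamma/a\ -\sum_{\text{leaves }x}\Gamma\setminus x .
\end{equation}
Here $\Gamma\setminus x$ is obtained by deleting $x$ with its hairs and keeping its edge as a hair. It is oriented like the contraction of that edge.

The algebra $\sD^+$ is spanned by the hairy graphs which have no sources, no targets, and hairs of both kinds. The graphs with at least trivalent vertices span a Lie subalgebra. This is $Der^+_{b\geq1}(\Hw)$, the space of derivations $\Ho^{+\circlearrowleft}_{p,q}\to\Hw$ considered in \cite{F}.

\begin{lemma}\label{biv}
The inclusion $Der^+_{b\geq1}(\Hw)\subset\sD^+$ is a quasi-isomorphism of dg Lie algebras.
\end{lemma}

\begin{proof}
We must show that the graphs with a bivalent vertex span an acyclic subcomplex of the predual of $\sD^+$. Every graph arises from one without bivalent vertices by placing strings of bivalent vertices on its edges and hairs. A string of length $n\geq1$ contributes $n+1$ terms to \eqref{diff}. They all shorten it by one, and their signs alternate. For $n=1$ they cancel, so we do have a subcomplex.

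All other terms lower the number of vertices of valence at least three. Filter by this number. The associated graded complex is a sum of coinvariants of tensor products of the string complex $\K\xleftarrow{0}\K\xleftarrow{\cong}\K\xleftarrow{0}\cdots$, whose homology is spanned by the empty string.
\end{proof}

\subsection{Removing trees}
Let $\sE$ be the quotient complex of $\sD$ by the graphs with a source or a target. Let $\sE^{in}$ and $\sE^{out}$ be its subcomplexes of graphs with an in-hair and with an out-hair respectively. Then
\begin{equation}\label{sumE}
\sE^{in}+\sE^{out}=\sE,\qquad \sE^{in}\cap\sE^{out}=\sD^+.
\end{equation}

\begin{proposition}\label{E}
The map $F$ induces quasi-isomorphisms $\dGC_k\to\sE$, $\dGC^s_k\to\sE^{in}$ and $\dGC_k^t\to\sE^{out}$.
\end{proposition}

This is a variant of the main computation of \cite{F}. As there and in \cite{MW1,AM}, it reduces to a statement about trees, for which we give a different and shorter argument.

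Let $R$ be spanned by rooted hairy directed trees in which no vertex other than the root is a source or a target. It is graded by the number of edges, which are odd. Its differential is \eqref{diff}, where the root never counts as a leaf. Gluing roots makes $R$ a dg commutative algebra. As a graded algebra $R=S_{out}\otimes S_{in}$, where $S_{out}$ (resp.\ $S_{in}$) is free on the trees whose root has a single half-edge, which is outgoing (resp.\ incoming).

These two sets of generators generate dg ideals $J_{out}$ and $J_{in}$. Put $R^+=J_{out}+J_{in}$. Let $X$ (resp.\ $Y$) be the root with a single out-hair (resp.\ in-hair). There are two dg algebra maps $\epsilon_\circ,\epsilon_\bullet:R\to\K$. The first has kernel $R^+$. The second sends every tree without edges to $1$ and all other trees to $0$.

\begin{lemma}\label{tree}
The maps $\epsilon_\bullet:J_{out}\to\K$, $\epsilon_\bullet:J_{in}\to\K$ and $(\epsilon_\circ,\epsilon_\bullet):R\to\K^2$ are quasi-isomorphisms. The first and the third remain so on the subcomplexes of trees without in-hairs.
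\end{lemma}

\begin{proof}
For a tree $r\in J_{out}$, let $h(r)\in J_{out}$ be obtained by adding a new root and an edge from it to the old root. The old root becomes a leaf exactly when $r$ has no edges. Hence
\[
\partial h(r)+h(\partial r)=r-\epsilon_\bullet(r)X .
\]
This proves the first claim, and the second is symmetric. In a tree without in-hairs all edges point away from the root. So these trees, apart from the bare root, lie in $J_{out}$, and $h$ preserves them. This proves the last sentence.

It remains to show that $R^+/J_{in}$ is acyclic. Let $\mathrm{Bar}(M)$ be the two-sided bar construction of $(M,R,R/J_{in})$. It is a first quadrant double complex. Its homology in the bar direction is $\mathrm{Tor}^R(M,R/J_{in})$, taken over the underlying graded algebra.

As graded modules, $J_{out}=S_{out}^+\otimes S_{in}$ and $R/J_{in}=S_{out}\otimes\K$. By the K\"unneth formula their higher Tor groups vanish. So $\mathrm{Bar}(J_{out})$ is quasi-isomorphic to $J_{out}\otimes_RR/J_{in}=R^+/J_{in}$. By the first claim it is also quasi-isomorphic to $\mathrm{Bar}(\K)$, where $R$ acts on $\K$ through $\epsilon_\bullet$. Now $Y$ acts as $1$ on $\K$ and as $0$ on $R/J_{in}$. All Tor groups of these two modules therefore vanish, and $\mathrm{Bar}(\K)$ is acyclic.
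\end{proof}

\begin{proof}[Proof of Proposition \ref{E}]
Let $\mathsf e$ be the predual of $\sE$. Let $\bar{\mathsf e}=\mathsf e\oplus\mathsf w$, where $\mathsf w$ is the complex of hairless graphs without sources and targets. Let $\mathsf c$ be spanned by directed graphs with at least bivalent vertices, each coloured black or white, such that all sources and targets are black. Its differential contracts the edges whose ends have the same colour. It splits as $\mathsf c_\circ\oplus\mathsf c_\bullet\oplus\mathsf c_{mix}$ according to which colours occur. Here $\mathsf c_\circ=\mathsf w$, and $\mathsf c_\bullet$ is the predual of $\dGC_k$. The summand $\mathsf c_{mix}$ is acyclic by Lemma \ref{sub}: take for $S$ the black vertices and subdivide by a passing vertex.

Define $\Phi:\bar{\mathsf e}\to\mathsf c$ to be zero on graphs with a leaf. On the other graphs, sum over all colourings in which every vertex with hairs is black, and forget the hairs. This commutes with contractions in leafless graphs. The two terms of \eqref{diff} belonging to a leaf have opposite images. So $\Phi$ is a chain map.

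The \emph{core} of a graph is what remains after forgetting hairs and repeatedly deleting univalent vertices. Filter both complexes by the number of core vertices. The associated graded complex of $\bar{\mathsf e}$ is
\[
\bigoplus_{\text{cores }\gamma}\Big(\K\gamma\otimes\bigotimes_{x\in V(\gamma)}T_x\Big)_{\mathrm{Aut}(\gamma)},
\]
where $T_x=J_{in}$ if $x$ is a source of $\gamma$, $T_x=J_{out}$ if it is a target, and $T_x=R$ otherwise. For odd $k$ one matches the signs by pairing each non-root vertex with its edge towards the root, and multiplying by $-1$ for each edge directed towards the root. On this complex $\Phi$ is a tensor product of the maps of Lemma \ref{tree}. Hence $\Phi$ is a quasi-isomorphism.

The map $\Phi$ sends $\mathsf e$ into $\mathsf c_\bullet\oplus\mathsf c_{mix}$ and induces the identity on the quotients $\mathsf w=\mathsf c_\circ$. Therefore its component $\mathsf e\to\mathsf c_\bullet$ is a quasi-isomorphism. This component is the transpose of $\dGC_k\to\sE$.

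Now restrict to graphs without in-hairs. Their cores have no sources. The same argument applies with $\mathsf c$ replaced by its subcomplex of sourceless graphs, by the last sentence of Lemma \ref{tree}. It shows that $\dGC_k/\dGC_k^s\to\sE/\sE^{in}$ is a quasi-isomorphism, and hence so is $\dGC_k^s\to\sE^{in}$. The targeted case is symmetric.
\end{proof}

\subsection{The homotopy fibre product}
For morphisms of dg Lie algebras $f:\fa\to\fh$ and $f':\fa'\to\fh$ put
\[
\fa\times^h_\fh\fa'=\{(a,\gamma,a')\in\fa\times\fh[s,ds]\times\fa'\ :\ \gamma(0)=f(a),\ \gamma(1)=f'(a')\}.
\]
This dg Lie algebra fits into a Mayer--Vietoris sequence, which gives the following standard facts. A quasi-isomorphism of diagrams induces a quasi-isomorphism of homotopy fibre products. Applied to the two evaluations $\fh[s,ds]\to\fh$, this shows that homotopic maps give quasi-isomorphic results. If $\fa,\fa'\subset\fh$ and $\fa+\fa'=\fh$, then the inclusion of $\fa\cap\fa'$ as constant paths is a quasi-isomorphism. The same holds for complexes.

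\begin{theorem}\label{fib}
We have $Der^+_{b\geq1}(\Hw)\simeq\OGC_{k}\times^h_{\dGC_k}\OGC_k$.
\end{theorem}

\begin{proof}
Let $\sD^s,\sD^t\subset\sD$ be the dg Lie subalgebras of derivations preserving the wheeled ideals generated by $J^s$ and $J^t$ respectively. Thus $\sD^s$ is spanned by the graphs with an in-hair or a source, and $\sD^t$ by those with an out-hair or a target. Every graph has a hair, so $\sD^s+\sD^t=\sD$. Moreover $F(\dGC_k^s)\subset\sD^s$ and $F(\dGC_k^t)\subset\sD^t$. A derivation preserving both ideals descends to the quotient, which gives a dg Lie morphism $r:\sD^s\cap\sD^t\to\sD^+$. We obtain a commutative diagram
\[
\xymatrix{
\dGC^s_k\times^h_{\dGC_k}\dGC_k^t\ar[r]^-{F}\ar[dr]_{\sim} & \sD^s\times^h_\sD\sD^t\ar[d] & \sD^s\cap\sD^t\ar[l]_-{c}^-{\sim}\ar[d]^{r}\\
 & \sE^{in}\times^h_\sE\sE^{out} & \sD^+\ar[l]^-{\sim}
}
\]
of complexes. The diagonal arrow is a quasi-isomorphism by Proposition \ref{E}, and the bottom arrow by \eqref{sumE}. So $H(r)H(c)^{-1}H(F)$ is an isomorphism.

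The maps $F$, $c$ and $r$ are morphisms of dg Lie algebras. The homotopy fibre product of the top row is therefore a dg Lie algebra, and it maps quasi-isomorphically both to the top left corner and to $\sD^+$. We conclude by Proposition \ref{ziv} and Lemma \ref{biv}.
\end{proof}

\section{The inclusion of oriented graphs into directed graphs}

Theorem \ref{C} depends only on the parity of $d$ and is stable under extension of scalars. So in this section $d\in\{0,1\}$, $\K=\mathbb Q$ and $\fg=\GC_d^{\geq2}$.

\subsection{The Chevalley--Eilenberg algebra of $\GC_d^{\geq2}$}
Let $A=S(\fg^*[-1])$ be the Chevalley--Eilenberg algebra, taken as a direct sum over loop numbers. An element of $A$ of degree $i$ and loop number $b$ is given the level $i+(2-d)b$. Thus the generator dual to a graph of level $l$ has level $1-l$, and the differential raises the level by one.

The graph $\tau$ does not occur in any differential or bracket. For $d=0$ this is because it has one vertex and one loop. For $d=1$ it is because all non-zero graphs have at least two vertices. Hence the other graphs span a dg ideal $\fn\subset\fg$, and the generator $t\in A$ dual to $\tau$ is a cocycle, of degree $0$ and level $2$. By Theorems \ref{known} and \ref{low}, the cohomology $H(\fn)$ lies in levels $\geq0$ and in degrees $\geq2$.

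Put $B=\K[t]\subset A$. Evaluation at the Maurer--Cartan element $m_d(t)$ is a dg algebra retraction $\rho:A\to B$. With $I=\ker\rho$ we have $A=B\oplus I$.

\begin{proposition}\label{ce}
The cohomology of $I$ vanishes in all levels $\geq1$.
\end{proposition}

This follows at once from the next two lemmas.

\begin{lemma}
Multiplication by $t$ is injective on $H(A)$ in levels $\geq1$.
\end{lemma}

\begin{proof}
By the long exact sequence of $0\to A\xrightarrow{t}A\to A/tA\to0$, it suffices to show that $H(A/tA)$ vanishes in levels $\geq2$. Now $A/tA$ is the Chevalley--Eilenberg algebra of $\fn$. Filtering by word length, we may replace $\fn$ by the graded Lie algebra $H(\fn)$.

Let $\mathfrak u\subset H(\fn)$ be the ideal of positive levels and $\mathfrak f$ the quotient. The Hochschild--Serre spectral sequence has second page $H^r(\mathfrak f;H_{CE}(\mathfrak u))$. Cochains of $\mathfrak u$ have level $\leq0$, and scalar $r$-cochains of $\mathfrak f$ have level $r$. Since $\mathfrak f$ is free by Theorem \ref{low}(2), only $r\leq1$ contributes.
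\end{proof}

\begin{lemma}
Every class in $H(I)$ is annihilated by a power of $t$.
\end{lemma}

\begin{proof}
The $B$-algebra $A$ is free on the elements $\xi-\rho(\xi)$, $\xi\in\fn^*[-1]$, and these generate $I$. So $I^r/I^{r+1}$ is the $r$-th symmetric power of $I/I^2$ over $B$. The differential of $I/I^2=B\otimes\fn^*[-1]$ is the transpose of $\delta+[m_d(t),\ \cdot\ ]$.

The derivative $m_d'(1)$ is a cocycle for $\delta+[m_d(1),\ \cdot\ ]$, and it has non-zero image in $\fg/\fn=\K\tau$. By Theorem \ref{kwz}, $\fn$ is therefore acyclic for this differential. This means that $I/I^2$ becomes acyclic when we put $t=1$. Because of the grading by loop number, it becomes acyclic when we invert $t$. The same then holds for its symmetric powers, and hence for $I/I^n$ for every $n$.

In each loop number, $I^n$ has a finite filtration by powers of $I$ and $t$. Its quotients are components of the complexes $t^aS^r(\fn^*[-1])$, $r\geq n$, with the differential induced by $\delta$. Since $H(\fn)$ lies in degrees $\geq2$, it follows that $H(I^n)$ lies in degrees $\leq-n$.

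Let $x\in H(I)$ have degree $i$, and choose $n\geq1$ with $n>-i$. Some multiple $t^Nx$ vanishes in $H(I/I^n)$. It thus comes from $H^i(I^n)=0$.
\end{proof}

\subsection{Obstruction theory}
We recall two standard facts with their proofs.

\begin{lemma}\label{obs}
Let $M$ be a dg Lie algebra, complete and graded by positive loop numbers.
\begin{enumerate}
\item If $N\subset M$ is a graded dg ideal with $H^1(N)=0$, then Maurer--Cartan elements which agree modulo $N$ are gauge equivalent.
\item If $M\to M'$ is injective on $H^1$, then a Maurer--Cartan element of $M$ which is gauge equivalent to zero in $M'$ is gauge equivalent to zero in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x,x'$ be the two elements. The lowest component of $x-x'$ is a cocycle in $N$, so it equals $\delta\xi$ with $\xi\in N$. Replacing $x$ by $e^\xi\cdot x$ removes it. The iteration converges.

(2) Let $x$ start in loop number $b$, and write its image as $g\cdot0$. Suppose the lowest component $\xi$ of $\log g$ has loop number less than $b$. Then $\xi$ is closed, so $e^{-\xi}$ fixes $0$ and we may replace $g$ by $ge^{-\xi}$. Hence we may assume that $\log g$ starts in loop number at least $b$. The lowest component of $x$ is then exact in $M'$, and therefore in $M$. Remove it by a gauge transformation and iterate.
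\end{proof}

For $C=A$, $B$ or $I$, let $C\boxtimes\fh=\prod_{b\geq1}\mathrm{Hom}(C_b^*,\fh_b)$. This is the completed part of $C\otimes\fh$ in which the two loop numbers agree. The $L_\infty$-morphisms $f:\fg\to\fh$ are the Maurer--Cartan elements of $A\boxtimes\fh$, and homotopy is gauge equivalence. The element $\rho(f)\in B\boxtimes\fh$ is the image $f_*m_d(t)$ of $m_d(t)$. In these terms $\varepsilon_1=0$ and $\varepsilon_0=m_1(t^2)$, which also shows that $\varepsilon_0$ is an $L_\infty$-morphism.

\begin{proposition}\label{rigid}
Every $L_\infty$-morphism $f:\fg\to\dGC_{d+1}$ is gauge equivalent in $A\boxtimes\dGC_{d+1}$ to $\rho(f)$.
\end{proposition}

\begin{proof}
By Lemma \ref{obs}(1) it suffices to show that $H^1(I\boxtimes\dGC_{d+1})=0$. This group is a product of tensor products of components of $H(I)$ and $H(\dGC_{d+1})$, with equal loop numbers $b$ and total degree one.

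Let $b\geq2$. A graph with at least trivalent vertices has $e\leq3b-3$. By Theorem \ref{known}, the second factor therefore has degree at most $(2-d)b-3$. The first factor then has level at least $4$, and it vanishes by Proposition \ref{ce}.

Let $b=1$. The first factor is spanned by duals of polygons $L_i$, of degree $1+d-i$. The second is spanned by polygons $L_j$, of degree $j-d-1$. Both $i$ and $j$ are odd, so the total degree is even.
\end{proof}

\subsection{The image of the Maurer--Cartan element}\label{sec:image}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{known}(2) there is an $L_\infty$-quasi-isomorphism $\phi:\fg\to\OGC_{d+1}$. Let $f$ be its composite with the inclusion into $\dGC_{d+1}$. By Proposition \ref{rigid} we have to show that, for a suitable $\phi$, the element $f_*m_d(t)$ is gauge equivalent to $\varepsilon_d$ in $B\boxtimes\dGC_{d+1}$.

We claim that, over any extension field, every Maurer--Cartan element $\nu$ of $\OGC_{d+1}$ is gauge equivalent to $\phi_*m_d(c)$ for some scalar $c$. Indeed, $H^1(\OGC_{d+1})\cong H^1(\fg)$ is spanned by $\tau$. So after a gauge transformation $\nu$ agrees with some $\phi_*m_d(c)$ in loop numbers $\leq d+1$. Lemma \ref{obs}(1), applied to the ideal of higher loop numbers, proves the claim. Note that $c\neq0$ unless $\nu$ is gauge equivalent to zero.

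\emph{The case $d=1$.} Apply the claim to the element $\Upsilon$ of Theorem \ref{shoikhet}. We find a real $c\neq0$ such that $f_*m_1(c)$ is gauge equivalent to zero in the real version of $\dGC_2$. The substitution $t\mapsto c$ maps $B\boxtimes\dGC_2$ to this real algebra and is injective on cohomology. By Lemma \ref{obs}(2), $f_*m_1(t)$ is gauge equivalent to $0=\varepsilon_1$.

\emph{The case $d=0$.} Putting $t=1$ identifies $B\boxtimes\dGC_1$ with $\dGC_1$, and $\varepsilon_0$ with $m_1(1)$. Directed graphs with $n$ labelled vertices and even edges are monomials in variables $x_{ij}$, $1\leq i,j\leq n$, where $x_{ij}$ is an edge from $i$ to $j$. They form an operad under insertion, and $\dGC_1$ consists of skew-symmetric elements of its completion. With $y=x_{12}-x_{21}$ we have $\Theta_{2j+1}=y^{2j+1}$. A degree one element $\nu$ is a Maurer--Cartan element exactly when the binary operation $y+\nu$ satisfies the Jacobi identity. Gauge transformations are conjugations by unary operations.

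The operation $e^{2x_{12}}$ is associative, since both of its iterates equal $e^{2(x_{12}+x_{13}+x_{23})}$. Hence
\[
y+\nu=\tfrac12\big(e^{2x_{12}}-e^{2x_{21}}\big)
\]
defines a Maurer--Cartan element $\nu\neq0$ of $\OGC_1$. This algebra is zero in degree zero, so $\nu$ is not gauge equivalent to zero. Thus $\nu$ is gauge equivalent to $\phi_*m_0(c)$ with $c\in\mathbb Q^\times$. After composing $\phi$ with the automorphism $\Gamma\mapsto c^b\Gamma$ of $\fg$, we may assume $c=1$.

Finally we pass from normal ordering to Weyl ordering. The tadpole $x_{11}$ belongs to $\dGC_1$. Conjugation by $e^{x_{11}}$ multiplies binary operations by $e^{-x_{12}-x_{21}}$. It turns $y+\nu$ into $\sinh y=y+m_1(1)$, as required.

The last sentence of the theorem holds because $\varepsilon_d$ vanishes on the part of $\fg$ of loop number $\geq2$.
\end{proof}

\section{The homotopy type of the derivation algebra}

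\subsection{The splitting}
Let $d$ be arbitrary again and $\fg=\GC_d^{\geq2}$. Let $\tilde\fg\to\fg$ be the cobar-bar resolution. It is freely generated by the graded symmetric words $a_1\cdots a_n$ in elements of $\fg$. An $L_\infty$-morphism $\fg\to\fh$ is a dg Lie morphism $\tilde\fg\to\fh$, and a gauge equivalence gives a homotopy $\tilde\fg\to\fh[s,ds]$. The homotopy fibre product in Theorem \ref{B} means
\[
P=\tilde\fg\times^h_{\GC_{d+1}^{\geq2}}\tilde\fg,
\]
formed with $\varepsilon_d$ on both sides. Theorems \ref{fib}, \ref{C} and \ref{known}(1) give
\begin{equation}\label{P}
Der^+_{b\geq1}(\Hw)\simeq P .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
A homotopy fibre product along zero maps is the direct product of $\fa$, $\fa'$ and the algebra of paths in $\fh$ which vanish at both ends. The latter contains $\fh\,ds\cong\fh[-1]$ as a quasi-isomorphic abelian subalgebra.

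The inclusions $\GC_d\subset\fg$ and $\GC_{d+1}\subset\GC_{d+1}^{\geq2}$ are quasi-isomorphisms for $b\geq2$, and $\varepsilon_d$ vanishes on the resolution of $\GC_d$. Hence $P_{b\geq2}\simeq\GC_d\times\GC_d\times\GC_{d+1}[-1]$, and we conclude by \eqref{P}.
\end{proof}

\subsection{The bracket of the one-loop classes}

\begin{proof}[Proof of Theorem \ref{B}]
The first statement is \eqref{P}. For odd $d$ we have $\varepsilon_d=0$, so $P$ splits as above.

Let $d$ be even. The map $\varepsilon_d$ vanishes on words of length one. So $H(P)$ is the direct sum of the classes of $(a,0,0)$, $(0,0,a)$ and $(0,\xi\,ds,0)$, for $[a]\in H(\fg)$ and $[\xi]\in H(\GC_{d+1}^{\geq2})$. Cocycles of different types commute, and so do any two cocycles of the third type.

For cocycles $a_1,a_2\in\fg$, the differential of the word $a_1a_2$ is $z=\pm\big([a_1,a_2]_{\tilde\fg}-[a_1,a_2]_\fg\big)$. Put $\eta=\varepsilon_d(a_1,a_2)$. This is $\Theta_3/3$ times the product of the coefficients of $L_1$ in $a_1$ and $a_2$. The elements $(a_1a_2,(1-s)\eta,0)$ and $(0,s\eta,a_1a_2)$ of $P$ have the differentials
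\[
(z,-ds\,\eta,0)\qquad\text{and}\qquad(0,ds\,\eta,z).
\]
So on the two copies of $H(\fg)$ the bracket of $H(P)$ differs from that of $H(\fg)$ by $\pm\eta$ and $\mp\eta$ respectively. This gives the stated formula.

In the direct product, the classes of loop number one and degree $1-d$ are spanned by $L_1'$ and $L_1''$, and all their brackets vanish. In $H(P)$ they do not, because $\Theta_3$ is a non-zero class. Hence there is no splitting for even $d$.
\end{proof}

\section{Derivations with curvature terms}

\subsection{The Euler characteristic of $\dGC_k^\circlearrowleft$}
This complex is finite-dimensional in each loop number, so we may compute its Euler characteristic with any differential.

\begin{proof}[Proof of Theorem \ref{Dthm}]
Call a vertex \emph{merging} if it has one output, \emph{splitting} if it has one input, and \emph{mixed} otherwise. Call an edge \emph{special} if it runs from a merging to a splitting vertex. Special edges are pairwise disjoint. Contracting one gives a mixed vertex, and every mixed vertex expands into a special edge in exactly one way.

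Fix a graph $\gamma$ without special edges and with $r\geq1$ mixed vertices. Consider the span of the graphs which become $\gamma$ when all special edges are contracted, with this expansion as differential. It consists of the $\mathrm{Aut}(\gamma)$-coinvariants of a tensor product of $r$ acyclic two-term complexes, so its Euler characteristic is zero. We are left with the subcomplex of graphs with no special edges and no mixed vertices.

In such a graph the output of a merging vertex ends at a merging vertex. So the merging vertices form disjoint directed cycles with trees attached, that is, elements without outputs of the wheeled closure of the $L_\infty$ operad. The splitting vertices form the mirror picture. The remaining edges run from splitting to merging vertices, and there are $n=e-v=b-1$ of them.

By a theorem of Merkulov \cite{M1}, the wheeled closure of the $L_\infty$ operad resolves that of the Lie operad. The part of the latter without outputs has a basis of traces $\mathrm{tr}(\mathrm{ad}_{x_1}\cdots\mathrm{ad}_{x_j})$, indexed by cyclic orders. Label the $n$ remaining edges and take cohomology. We obtain a basis of trivalent graphs indexed by pairs of permutations, whose cycles are the wheels of merging and of splitting vertices respectively. Such a graph is connected exactly when the pair generates a transitive subgroup.

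Now take $\mathbb S_n$-coinvariants. The automorphism group of the graph is the centralizer of the pair. It acts on the vertices by two copies, and on the edges by three copies, of its action on $n$ letters. So for odd $k$ every conjugacy class survives. For even $k$ a class survives exactly when its centralizer consists of even permutations. All these graphs have the same degree, which proves the formula.

By Dixon's theorem \cite{Di}, almost all pairs generate a subgroup containing the alternating group. For $n\geq4$ these have trivial centralizer, so they form $(1-o(1))\,n!$ conjugacy classes.
\end{proof}

\begin{remark}\label{nosum}
In loop numbers $2$ and $4$ the cohomology of $\GC_2$ is zero and that of $\GC_3$ is one-dimensional (see the tables in \cite{KWZ}). So any direct sum of degree shifted copies of these complexes has cohomology of the same dimension for $b=2$ and $b=4$. But $\dGC_k^\circlearrowleft$ is spanned by three graphs for $b=2$, while for $b=4$ its Euler characteristic is $\pm7$. Hence it is not quasi-isomorphic to such a sum in a way that preserves the loop number.
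\end{remark}

\end{document}
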